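\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the decomposition theorem \\ for quasi-chain graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quasi-chain graphs are bipartite graphs in which the neighbourhoods in each part are nested up to an error of one vertex.
Alecu, Atminas, Lozin and Malyshev proved that every such graph can be obtained from a chain graph by deleting one matching and adding another,
and that the two matchings can be found in polynomial time. Their proof is inductive and repairs the decomposition at each step by a case analysis.
In this paper, we give a direct proof. A single rule, based on vertex degrees, determines in advance which adjacencies may be changed,
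and two short paragraphs show that these changes suffice. The rule also produces the decomposition in linear time.
\end{abstract}

{\it Keywords}: bipartite graphs; chain graphs; bipartite tournaments; linear-time algorithm

\section{Introduction}

In a {\it chain graph}, any two vertices in the same part of the bipartition have neighbourhoods comparable under inclusion.
A {\it quasi-chain graph} is allowed to miss this condition by one vertex: each part can be ordered so that
$|N(y)-N(x)|\le 1$ whenever $x$ precedes $y$. The central structural result about this class is due to
Alecu, Atminas, Lozin and Malyshev \cite{quasi}. It states that a quasi-chain graph differs from a chain graph
by a matching of deleted edges and a matching of added edges. In \cite{quasi}, this decomposition is used to obtain
\begin{itemize}
\item an implicit representation of quasi-chain graphs and a bound on their contiguity;
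\item a description of the hereditary subclasses of bounded lettericity;
\item polynomial-time algorithms for {\sc balanced biclique}, {\sc maximum edge biclique} and {\sc independent domination}.
\end{itemize}

The proof in \cite{quasi}, which to our knowledge is the only previous one, encodes the decomposition by a word and inserts the vertices one at a time.
An insertion may conflict with the matchings already built. The conflict is resolved by choosing a word that is minimal in two respects
and analysing the rearrangements of one of its intervals.

The closest other result is an earlier theorem of Reed, Scott and Seymour \cite[3.1]{near}. It implies that if the bound $1$ above is replaced by $t$,
then a chain graph can be reached by changing at most $644t^4$ adjacencies at each vertex. This covers all $t$, but does not give the two matchings for $t=1$.

In Section~\ref{sec:struct}, we prove the theorem of \cite{quasi} in full, with no induction and no rearrangement of words.
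We regard the graph as a bipartite tournament, mark at most one arc leaving and at most one arc entering each vertex,
and show that the unmarked arcs form an acyclic digraph. Any topological ordering of this digraph gives the decomposition.

Several ingredients are known. The use of degree orderings comes from \cite{quasi,near}. The correspondence between chain graphs and acyclic
bipartite tournaments is classical; see, e.g., \cite{cyclicity}. The backward arcs of our final ordering are the top and bottom edges of \cite{quasi},
and orderings of tournaments with few backward arcs at each vertex are studied in \cite{degreewidth}.
Our marking rule is also related to one stage of the proof in \cite{near}, which alters only the first few ones and the last few zeros
in each row and column of a matrix. What is new here is the exact rule and the proof that it meets every directed cycle.

Section~\ref{sec:alg} shows how to carry out the construction in linear time. The necessary definitions are collected in Section~\ref{sec:pre}.

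\section{Preliminaries}
\label{sec:pre}

We consider finite simple graphs. A bipartite graph with parts $A$ and $B$ is written $G=(A,B,E)$, and $N(v)$ is the set of neighbours of $v$ in $G$.
Following \cite{quasi}, we call an ordering of a part {\it good} if $|N(y)-N(x)|\le 1$ whenever $x$ precedes $y$.
Thus $G$ is a quasi-chain graph when both parts have good orderings.

In a quasi-chain graph, sorting a part by non-increasing degree gives a good ordering, however ties are broken.
Indeed, for any two vertices $x,y$ of the part, one of the sets $N(y)-N(x)$ and $N(x)-N(y)$ has at most one element,
and if $\deg(x)\ge\deg(y)$, then the first set is no larger than the second.

The {\it bipartite tournament} of $G$ is the digraph $T$ on $A\cup B$ with exactly one arc between each $a\in A$ and each $b\in B$:
$$a\to b \ \text{ if } ab\in E, \qquad\qquad b\to a \ \text{ if } ab\notin E.$$
If $u\to v$, then $u$ is an {\it in-neighbour} of $v$, and $v$ is an {\it out-neighbour} of $u$.
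We write $u\to\{v,v'\}\to w$ if $v\ne v'$ and both $u\to v\to w$ and $u\to v'\to w$.
Every digraph without directed cycles has a {\it topological ordering}, i.e., a linear order of its vertices in which all arcs point forward.
It is found by repeatedly removing a vertex with no in-neighbours.

For graphs $Z$ and $H$ with a common vertex set, $Z\otimes H$ is the graph on this set whose edges are those lying in exactly one of $Z$ and $H$.

\section{The decomposition of quasi-chain graphs}
\label{sec:struct}

Our goal is the following theorem of \cite{quasi}.

\begin{theorem}\label{thm:main}
Every quasi-chain graph $G=(A,B,E)$ can be written as $Z\otimes H$, where $Z$ is a chain graph and each of the sets
$E(H)\cap E(Z)$ and $E(H)-E(Z)$ is a matching. In particular, $H$ has maximum degree at most two.
The graphs $Z$ and $H$ can be computed in polynomial time.
\end{theorem}

Let $T$ be the bipartite tournament of $G$. Order $A$ by non-increasing degree and $B$ by non-decreasing degree in $G$, and denote both orders by $<$.
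The words {\it first} and {\it last} always refer to these orders. The middle vertices of the paths $u\to v\to w$ form the set $N(u)-N(w)$ if $u,w\in A$,
and the set $N(w)-N(u)$ if $u,w\in B$. Since the order of $A$ and the reverse of the order of $B$ are good,
\begin{equation}\tag{$*$}\label{star}
\text{$T$ contains no configuration $u\to\{v,v'\}\to w$ with $w<u$.}
\end{equation}
This is the only property of $G$ that we use. Note that it is symmetric in the two parts.

\begin{definition}
An arc $u\to v$ is {\it marked} if $v$ is the first out-neighbour of $u$ and $u$ is the last in-neighbour of $v$.
\end{definition}

By definition, at most one marked arc leaves each vertex and at most one enters it. Theorem~\ref{thm:main} will follow at once from the next statement.

\begin{theorem}\label{thm:cycle}
Every directed cycle of $T$ contains a marked arc.
\end{theorem}

\begin{proof}
The proof consists of two applications of the following claim.

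\begin{claim}\label{claim}
If $u\to v\to w$ with $w<u$, and the arc $u\to v$ is unmarked, then $v$ is the last in-neighbour of $w$.
\end{claim}

\begin{proof}
Suppose that $v'\to w$ for some $v'>v$. Every in-neighbour $x\ge u$ of $v$ satisfies $v'\to x$, since otherwise $x\to\{v,v'\}\to w$, contrary to \eqref{star}.
In particular, $v'\to u$. Moreover, $u$ is the last in-neighbour of $v$, since a later one, $x$, would give $v'\to\{u,x\}\to v$.
As $u\to v$ is unmarked, we must have $u\to c$ for some $c<v$.
Now $c\to w$ gives $u\to\{c,v\}\to w$, while $w\to c$ gives $v'\to\{u,w\}\to c$. Both contradict \eqref{star}.
\end{proof}

Suppose that $C$ is a directed cycle with no marked arc. In each part, take the first vertex that lies on $C$,
and name these two vertices $p$ and $q$ so that $p\to q$ (this arc need not belong to $C$).
Let $u\to v\to p$ be consecutive arcs of $C$. Then $p<u$, and $q<v$ because $v\to p\to q$ forces $v\neq q$.
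By Claim~\ref{claim}, $v$ is the last in-neighbour of $p$. As $v\to p$ is unmarked, we must have $v\to y$ for some $y<p$.
Then $q\to y$, since otherwise $v\to\{p,y\}\to q$, contrary to \eqref{star}.
Finally, let $z$ be the predecessor of $q$ on $C$. We have $z\to q\to y$ and $y<p\le z$,
so by Claim~\ref{claim}, $q$ is the last in-neighbour of $y$. But $v\to y$ and $q<v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:cycle}, there is a linear order $\prec$ of $A\cup B$ in which all unmarked arcs point forward.
Let $Z$ be the bipartite graph in which $a\in A$ is adjacent to $b\in B$ exactly when $a\prec b$.
The neighbourhoods in each part of $Z$ are nested, so $Z$ is a chain graph.

Put $H=G\otimes Z$, so that $G=Z\otimes H$. The set $E(H)-E(Z)=E-E(Z)$ corresponds to the arcs from $A$ to $B$ that point backward in $\prec$,
and the set $E(H)\cap E(Z)=E(Z)-E$ corresponds to the arcs from $B$ to $A$ that point backward.
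Backward arcs are marked, so no two of them have the same tail or the same head. Hence both sets are matchings.

The construction consists of sorting by degree, marking, and one topological ordering. On a graph with $n$ vertices, it takes $O(n^2)$ time.
\end{proof}

We finish the section with an example. Let $A=\{a_1,\ldots,a_4\}$ and $B=\{b_1,\ldots,b_5\}$, both ordered by index, and let
$$N(a_1)=\{b_1,b_4,b_5\},\quad N(a_2)=\{b_2,b_4,b_5\},\quad N(a_3)=\{b_3,b_4\},\quad N(a_4)=\{b_3,b_5\}.$$
The marked arcs are $a_1\to b_1$, $a_2\to b_2$, $a_4\to b_3$, $b_3\to a_1$, $b_4\to a_4$ and $b_5\to a_3$. All other arcs point forward in the order
$$b_1\prec b_2\prec a_3\prec b_3\prec a_1\prec a_2\prec a_4\prec b_4\prec b_5.$$
Thus $G$ is obtained from the chain graph of this order by adding $a_1b_1,a_2b_2,a_4b_3$ and deleting $a_3b_5,a_4b_4$.
Here $\prec$ does not extend $<$, and this cannot be avoided: wherever $b_3$ is inserted into the sequence $a_1,a_2,a_3,a_4$,
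it is the head of two backward arcs or the tail of two backward arcs. The need to reorder the parts was already observed in \cite{near}.

\section{A linear-time algorithm for quasi-chain graphs}
\label{sec:alg}

The tournament $T$ may be much larger than $G$, but there is no need to build it.

\begin{theorem}
For a quasi-chain graph $G=(A,B,E)$ with $n$ vertices and $m$ edges, given by adjacency lists,
the decomposition of Theorem~\ref{thm:main} can be computed in $O(n+m)$ time.
\end{theorem}

\begin{proof}
Use bucket sort to find the orders $<$ and to sort the adjacency lists accordingly. The first out-neighbour and the last in-neighbour of a vertex $v$,
when they exist, are each a first or last neighbour or non-neighbour of $v$ in the opposite part.
They can therefore be read from the list of $v$ in $O(1+\deg(v))$ time. This identifies the marked arcs, of which there are at most $n$.

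Let $G^-$ be obtained from $G$ by deleting the edges corresponding to marked arcs from $A$ to $B$,
and let $G^+$ be obtained from $G$ by adding the pairs corresponding to marked arcs from $B$ to $A$.
We construct $\prec$ by repeatedly removing a vertex that receives no unmarked arc from the remaining vertices.
If $A'\subseteq A$ and $B'\subseteq B$ are the sets of remaining vertices, then
\begin{itemize}
\item $b\in B'$ can be removed exactly when it has no neighbours in $A'$ in the graph $G^-$;
\item $a\in A'$ can be removed exactly when it has $|B'|$ neighbours in $B'$ in the graph $G^+$.
\end{itemize}
For each part, keep the remaining vertices in doubly linked lists indexed by these numbers of neighbours.
A removable vertex is then found in constant time. Removing it changes the counters only of its neighbours in $G^-$ or $G^+$,
so all updates together take $O(n+m)$ time.

The edges of $H$ are given by the marked arcs that point backward in $\prec$. The graph $Z$ has at most $m+n$ edges,
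and the neighbourhood of each $a\in A$ in $Z$ is a final segment of $(B,\prec)$. Hence both graphs can be output in $O(n+m)$ time.
\end{proof}

\section{Conclusion}

We derived the decomposition of quasi-chain graphs from one fact: in the associated bipartite tournament,
every directed cycle contains an arc that is both the first to leave its tail and the last to enter its head.
Our argument relies on the bound $1$ in the definition of a good ordering. When this bound is replaced by $t$,
the theorem of Reed, Scott and Seymour \cite{near} reaches a chain graph with $O(t^4)$ changes at each vertex.
Is there a marking rule that proves their theorem as directly, perhaps with only $O(t)$ changes at each vertex?

\begin{thebibliography}{9}

\bibitem{quasi}
B. Alecu, A. Atminas, V. Lozin, D. Malyshev,
Combinatorics and algorithms for quasi-chain graphs.
{\it Algorithmica} 85 (2023), 642--664. arXiv:2104.04471.

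\bibitem{cyclicity}
A. Berman, A. Kotzig,
The order of cyclicity of bipartite tournaments and $(0,1)$ matrices.
{\it Kyungpook Math. J.} 19 (1979), no.~1.

\bibitem{degreewidth}
T. Davot, L. Isenmann, S. Roy, J. Thiebaut,
Degreewidth: a new parameter for solving problems on tournaments.
arXiv:2212.06007 (2022).

\bibitem{near}
B. Reed, A. Scott, P. Seymour,
Near-domination in graphs.
arXiv:1710.06680 (2017).

\end{thebibliography}

\end{document}
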